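\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[square]{natbib}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bchi}{\boldsymbol{\chi}}

\begin{document}

\title{Spin tilt and gravitational wave phase of Extreme Mass Ratio Inspirals with a precessing secondary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin of the small body in an extreme mass ratio inspiral can be tilted with respect to its orbit. Present strong-field models keep this tilt constant or set it to zero. We derive its first nonvanishing rate of change, which is quadratic in the spin, for generic nonresonant bound orbits around a Kerr black hole. The rate is expressed through Teukolsky amplitudes that are integrals along a geodesic. For quasicircular inspirals we also obtain the energy in closed form and the gravitational wave phase through second order in the spin, for any tilt and any spin-induced quadrupole.
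\end{abstract}

\section{Introduction}

The space-based detector LISA \citep{lisa} will follow extreme mass ratio inspirals (EMRIs) through $10^4$ or more orbits. In such a system a compact body, the secondary, spirals into a massive black hole as it emits gravitational waves (GWs). Since the signal is long, small effects accumulate in its phase. One of them is the spin of the secondary.

\citet{piovano} and \citet{slg} calculated the phase correction linear in this spin for circular equatorial orbits with the spin parallel to the rotation axis. The linear problem has since been solved for generic orbits and spin directions \citep{akcay,grant,wsst,mp,skoupy26,cui}. At that order the component of the spin along the orbital angular momentum is constant \citep{sw24}, and the perpendicular component drops out of the secular phase.

Less is known at quadratic order. \citet{rahman} derived balance laws for the energy and the angular momentum and calculated the quasicircular fluxes, for an aligned or anti-aligned spin. With a tilted spin two further effects appear. The perpendicular component enters the energy and the fluxes, and radiation reaction changes the tilt itself. As far as we know, the latter has been calculated only in the post-Newtonian (PN) approximation \citep{gpv,maia,morras}. Here we obtain both effects without a weak-field expansion.

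The paper begins with the motion of a spinning particle, for which we find the action variable of the spin precession to second order in the spin. We then relate its evolution to the Teukolsky amplitudes. This gives the tilt equation (\ref{tilt}) for generic orbits and the phase (\ref{phase}) for quasicircular ones. Finally, we check the weak-field limit. We use the signature $({-}{+}{+}{+})$ and units $G=c=M=1$, where $M$ is the mass of the primary, so that the mass of the secondary equals the mass ratio $q$.

\section{Spinning test particles in the Kerr geometry}

We use Boyer-Lindquist coordinates $(t,r,\theta,\varphi)$ with Kerr parameter $|a|<1$. The spacetime has the Killing vector $\xi=\partial_t$ and the Killing-Yano tensor
\begin{equation}\label{KY}
\begin{gathered}
Y=a\cos\theta\,(\dd t-a\sin^2\theta\,\dd\varphi)\wedge\dd r+r\sin\theta\,[(r^2+a^2)\dd\varphi-a\,\dd t]\wedge\dd\theta\,,\\
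\nabla_\alpha Y_{\mu\nu}=-\xi^\beta\epsilon_{\beta\mu\nu\alpha}\,,\qquad \epsilon_{tr\theta\varphi}=\sqrt{-g}\,.
\end{gathered}
\end{equation}
Momenta, spins and actions are all taken per unit mass of the secondary. The vector $l^\mu=Y^\mu{}_\nu p^\nu$ is the relativistic orbital angular momentum, and it is parallel transported along geodesics. With $E=-p_t$ and $L=p_\varphi$, its square is the Carter constant
\begin{equation}
K=K_{\mu\nu}p^\mu p^\nu=-a^2\cos^2\theta\;p\cdot p+p_\theta^2+(aE\sin\theta-L/\sin\theta)^2\,,
\end{equation}
where $K_{\mu\nu}=Y_{\alpha\mu}Y^\alpha{}_\nu$. If $p$ is replaced by $\xi$, the last bracket equals $a\sin\theta$. Polarizing the quadratic form therefore gives
\begin{equation}\label{Kxi}
K_{\mu\nu}p^\mu\xi^\nu=-a(L-aE)\,.
\end{equation}

The secondary has a spin vector $s^\mu$ of magnitude $s$ and a spin-induced quadrupole with coefficient $\kappa$, where $\kappa=1$ for a black hole. Under the Tulczyjew-Dixon condition, the Mathisson-Papapetrou-Dixon equations through order $s^2$ follow from the action \citep{sp,vines}
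\begin{equation}\label{action}
\mathcal{A}=q\int\Theta\,,\qquad \Theta=p_\mu\dd x^\mu+s\,\Lambda_2\cdot\DD\Lambda_1\,,\qquad p\cdot p=-1+\kappa\,\cE_{\mu\nu}s^\mu s^\nu\,.
\end{equation}
Here $\Lambda_i$ is an orthonormal triad orthogonal to $p$ with $s^\mu=s\Lambda_3^\mu$, and $\cE_{\mu\nu}$ is the electric part of the curvature. The stress-energy tensor is defined by $\delta\mathcal{A}=\frac12\int T^{\mu\nu}\delta g_{\mu\nu}\dd V$ and is conserved on solutions.

Let $e_3=l/|l|$. We complete it to a right-handed triad $e_i(x,p)$ orthogonal to $p$ and invariant under time translations and axial rotations, such as that of \citet{marck}. Write $s^\mu=s_ie_i^\mu$, $s_1+is_2=s_\perp e^{i\psi}$ and $\beta^A=e_A\cdot\DD e_3$ for $A=1,2$. Expressing $\Lambda_i$ by Euler angles relative to $e_i$ gives
\begin{equation}\label{theta}
\Theta=p_\mu\dd x^\mu+s_3(\dd\psi+e_2\cdot\DD e_1)+s_2\beta^1-s_1\beta^2+s\,\dd\gamma\,.
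\end{equation}
The angle $\gamma$ of rotation about the spin is cyclic, and we drop the last term. The product $s\cdot l$ is conserved at linear order \citep{rudiger}, so $\dd s_3/\dd\tau=O(s^2)$. We define the parallel spin and the tilt $\vartheta$ by the average
\begin{equation}
s_\parallel=\langle s_3\rangle=s\cos\vartheta\,.
\end{equation}

For $\kappa=1$ the motion is integrable through order $s^2$ \citep{cdv,ramond}. For other $\kappa$, one step of canonical perturbation theory removes the nonintegrable terms at this order away from resonances. In both cases we have actions $\mathbf{J}=(J_r,J_\theta,J,I)$, where $J$ is the total axial angular momentum and $I$ belongs to the precession. The conjugate angles are $\bchi=\boldsymbol{\Omega}t+\bchi_0$, with $\boldsymbol{\Omega}=(\Omega_r,\Omega_\theta,\Omega_\varphi,\Omega_\psi)$. We consider orbits with $K>0$ whose frequencies are nonresonant (Diophantine). Equalities are understood order by order in $s$.

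\subsection{Precession action}

At linear order $I$ equals $s_\parallel$, up to conventions \citep{wsst}. Their difference is of the same order as the drift we are looking for, so it has to be calculated.

We work in the phase space $(\zeta,\psi,s_3)$ with $\zeta=(x^\mu,p_\mu)$. There $2\pi I=\oint\Theta$ along a loop of the flow generated by $I$. On this loop $\zeta$ varies by $O(s)$. The variation of $s_3$ is $O(s^2)$, because its time derivative is of that order and the orbit is nonresonant. Equation (\ref{theta}) then shows that $I=s_3+O(s^2)$ as functions on phase space. Hence, up to $O(s^2)$, the flow of $I$ moves $\zeta$ in the same way as the flow of $s_3$.

To find this flow, let $\varpi=\DD p_\mu\wedge\dd x^\mu$, define vector fields $X_A$ by $\varpi(X_A,\cdot)=-\beta^A$, and put
\begin{equation}
b=\beta^1(X_2)=-\beta^2(X_1)=-\varpi(X_1,X_2)\,.
\end{equation}
The flow of $s_3$ is $X=\partial_\psi+\dots$ with $\dd\Theta(X,\cdot)=-\dd s_3$. The $\zeta$-components of this equation read $\varpi(X,\cdot)+s_1\beta^1+s_2\beta^2=O(s^2)$. Along the loop we thus have, to linear order,
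\begin{equation}\label{loop}
\partial_\psi\zeta=s_1X_1+s_2X_2\,,\qquad \delta\zeta=s_2X_1-s_1X_2\,,
\end{equation}
where $\delta\zeta$ is the deviation from the mean. This displacement corresponds to the perpendicular part of the worldline shift of \citet{sw25}.

The terms of (\ref{theta}) now contribute to $I$ as follows. The first gives the enclosed symplectic area divided by $2\pi$, which is $\frac12\varpi(\delta\zeta,\partial_\psi\zeta)=-\frac12bs_\perp^2$. The term $s_3\dd\psi$ gives $s_\parallel$. The term $s_3\,e_2\cdot\DD e_1$ is a first harmonic of $\psi$ at order $s^2$ and integrates to zero. The remaining terms give $(s_2\beta^1-s_1\beta^2)(s_1X_1+s_2X_2)=bs_\perp^2$. Their sum is
\begin{equation}\label{I}
I=s_\parallel+\tfrac12\,b\,s_\perp^2+O(s^3)\,.
\end{equation}

It remains to evaluate $b$. From $\sqrt K\beta^A=e_A^\mu(p^\nu\nabla_\alpha Y_{\mu\nu}\dd x^\alpha+Y_\mu{}^\alpha\DD p_\alpha)$ we get
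\begin{equation}
Kb=p^\nu\nabla_\alpha Y_{\mu\nu}\,(e_1^\mu e_2^\rho-e_2^\mu e_1^\rho)\,Y_\rho{}^\alpha\,.
\end{equation}
In the frame $(e_0=p,e_i)$ we have $Y_{i0}=\sqrt K\delta_{i3}$ and $Y_{ij}=-\epsilon_{ijk}R_k$ for some vector $R$. Inserting (\ref{KY}) gives $Kb=\xi_1R_2-\xi_2R_1$. In the same frame
\begin{equation}
K_{\mu\nu}p^\mu\xi^\nu=l^\mu Y_{\mu\nu}\xi^\nu=KE-\sqrt K\,(\xi_1R_2-\xi_2R_1)\,.
\end{equation}
Comparison with (\ref{Kxi}) yields
\begin{equation}\label{b}
b=\frac{EK+a(L-aE)}{K^{3/2}}\,.
\end{equation}
This is a constant of geodesic motion, as it must be. In the Newtonian limit $b=1/|\mathbf{L}|$, and (\ref{I}) is the expansion of $|\mathbf{L}+\mathbf{s}|-|\mathbf{L}|$.

\section{Teukolsky equation}

We need three standard facts about a conserved source with a discrete spectrum. First, the averaged energy flux to infinity and through the horizon is a sum over modes $(\ell,m,\omega)$, with both signs of $\omega$, of $(Z,Z)$, where
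\begin{equation}
(Z,\tilde Z)=\frac{\mathrm{Re}\,\big(\bar Z^\infty\tilde Z^\infty+\alpha_{\ell m\omega}\bar Z^{\rm H}\tilde Z^{\rm H}\big)}{4\pi\omega^2}\,.
\end{equation}
Here $Z^{\infty,\rm H}$ are the Teukolsky amplitudes, labeled by where the flux is measured, and $\alpha_{\ell m\omega}$ is the usual real horizon factor \citep{teukolsky,drasco}.

Second, each amplitude is a pairing
\begin{equation}\label{pair}
Z=\cP[T,h]\equiv\lim_{\mathcal{T}\to\infty}\frac{1}{2\mathcal{T}}\int_{0<t<\mathcal{T}}T^{\mu\nu}h_{\mu\nu}\,\dd V
\end{equation}
with a complex vacuum perturbation $h^{\infty,\rm H}_{\ell m\omega}\propto e^{i\omega t-im\varphi}$ \citep{wald}. This \emph{mode field} is obtained by moving the derivatives in the Teukolsky source onto the homogeneous solution. It can be read off from the familiar integrand for a geodesic with four-velocity $u$, which is $\frac q2h_{\mu\nu}u^\mu u^\nu/u^t$.

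Third, the averaged work done on the source by its own half-retarded minus half-advanced field $h^{\rm rad}$ is minus the flux \citep{galtsov}.

\subsection{Balance laws}

The argument of this subsection is that of \citet{mino} and \citet{isoyama}, which \citet{grant} extended to linear order in spin. We phrase it so that the order in spin plays no role.

A metric perturbation $h$ adds to the Lagrangian $q(\mathbf{J}\cdot\dot\bchi-E)$ a term $\delta\mathcal{L}$. Its time average on an unperturbed orbit is $\cP[T,h]$, by the definition of $T^{\mu\nu}$. The Euler-Lagrange equation for $\bchi$ says that $q\dot{\mathbf{J}}$ equals $\partial\delta\mathcal{L}/\partial\bchi$ up to a total derivative. Therefore
\begin{equation}\label{EL}
q\langle\dot{\mathbf{J}}\rangle=\frac{\partial}{\partial\bchi_0}\cP[T(\bchi_0),h]\,,
\end{equation}
with $h$ held fixed.

Like \citet{rahman}, we take the body to obey the test-body equations in the metric $g+h^{\rm R}$ \citep{harte}. At linear order $h^{\rm R}$ is the regular field of \citet{dw}. It is the sum of $h^{\rm rad}$ and a part with a symmetric Green function. For the symmetric part, the derivative (\ref{EL}) is half of the derivative taken with source and field shifted together. That derivative vanishes, because a time average on a nonresonant orbit does not depend on $\bchi_0$.

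For $h^{\rm rad}$ we expand $T=\sum_\bk T_\bk e^{-i\bk\cdot\bchi_0}$, where $\bk=(n,k,m,j)$, $T_\bk\propto e^{im\varphi-i\omega t}$ and $\omega=\bk\cdot\boldsymbol{\Omega}$. Different $\bk$ have different $(m,\omega)$, so
\begin{equation}
q\langle\dot{\mathbf{J}}\rangle=\sum_\bk i\bk\,c_\bk\,,\qquad c_\bk=\cP\big[T_{-\bk},h^{\rm rad}[T_\bk]\big]\,.
\end{equation}
Each pair $\pm\bk$ is a real conserved source by itself. The work done on it follows from the same formula, with a time translation in place of the shift of $\bchi_0$, and equals $i\omega(c_\bk-c_{-\bk})$. Equating this to minus the flux of the pair gives
\begin{equation}\label{balance}
q\langle\dot{\mathbf{J}}\rangle=-\sum_{\ell,\bk}\frac{\bk}{\omega}\,(Z_{\ell\bk},Z_{\ell\bk})\,.
\end{equation}
This determines the evolution of all four actions through order $s^2$. We omit the brackets on rates from now on.

\subsection{Precession sidebands}

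Only harmonics with $j\neq0$ change $I$. Order by order the source is a polynomial in the spin components, so $Z_{\ell\bk}=O(s_\perp^{|j|})$. At order $s^2$ we therefore need only the sidebands $j=\pm1$, and only to linear order. We find them by applying (\ref{EL}) to a mode field and calculating its left-hand side directly.

Let $C_{\mu\alpha\beta}=\frac12(\nabla_\alpha h_{\mu\beta}+\nabla_\beta h_{\mu\alpha}-\nabla_\mu h_{\alpha\beta})$. To leading order in $s$, the body follows a geodesic of $g+h$ and its spin is parallel transported:
\begin{equation}
\frac{\DD u^\mu}{\dd\tau}=-C^\mu{}_{\alpha\beta}u^\alpha u^\beta\,,\qquad \frac{\DD s_\mu}{\dd\tau}=C^\nu{}_{\alpha\mu}u^\alpha s_\nu\,.
\end{equation}
Since $\nabla Y$ is totally antisymmetric, $\dd(s\cdot l)/\dd\tau=s\cdot W$ with
\begin{equation}\label{W}
W^\mu=C^\mu{}_{\alpha\beta}u^\alpha l^\beta-Y^\mu{}_\nu C^\nu{}_{\alpha\beta}u^\alpha u^\beta\,.
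\end{equation}
In $s_3=s\cdot l/|l|$ the component $W_3$ cancels against the change of $|l|$. Changes of normalization of order $h$ add only total derivatives. Using $I=s_3+O(s^2)$, the average rate is thus
\begin{equation}
\dot I=\left\langle\frac{s_1W_1+s_2W_2}{\sqrt K\,u^t}\right\rangle+O(s^2h)\,.
\end{equation}
Now $s_1W_1+s_2W_2=\frac12s_\perp\sum_{j=\pm1}e^{-ij\psi}(W_1+ijW_2)$, while the derivative in (\ref{EL}) multiplies a harmonic by $-ij$. It follows that for $j=\pm1$
\begin{equation}\label{w}
Z_{\ell\bk}=ij\,q\,s_\perp w_{\ell\bk}+O(s^2)\,,\qquad
w_{\ell\bk}=\left\langle\frac{e^{-ij\psi}\,(W_1+ijW_2)}{2\sqrt K\,u^t}\right\rangle .
\end{equation}
The time average is taken along a geodesic, $\psi(t)$ is the angle of a parallel transported vector, and $W$ is built from the mode field of frequency $\omega=\bk\cdot\boldsymbol{\Omega}$. Since $w$ is a Teukolsky amplitude, it is gauge invariant.

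\section{Adiabatic inspiral}

\subsection{Evolution of the tilt}

Inserting (\ref{w}) into (\ref{balance}) gives
\begin{equation}\label{N}
\dot I=q\,s_\perp^2N+O(s^3)\,,\qquad N=-\sum_{j=\pm1}\;\sum_{\ell mkn}\frac j\omega\,(w_{\ell\bk},w_{\ell\bk})\,.
\end{equation}
We now differentiate (\ref{I}) along the inspiral. The rate of $s_\perp^2$ is $O(s^3)$, so we obtain
\begin{equation}\label{tilt}
\boxed{\;\frac{\dd s_\parallel}{\dd t}=(s^2-s_\parallel^2)\,\Gamma+O(s^3)\,,\qquad \Gamma=qN-\frac{\dot b}{2}\;}
\end{equation}
where, by (\ref{b}),
\begin{equation}
\dot b=\frac{(K-a^2)\dot E+a\dot L}{K^{3/2}}-\frac{EK+3a(L-aE)}{2K^{5/2}}\,\dot K\,.
\end{equation}
Here $\dot E$, $\dot L$ and $\dot K$ are the known adiabatic rates for a nonspinning body \citep{isoyama}.

Equation (\ref{tilt}) holds for any eccentricity and inclination. The coefficient $\Gamma$ depends only on the geodesic and is independent of $\kappa$. To leading order the solution is
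\begin{equation}\label{tiltsol}
\tan\frac{\vartheta(t)}2=\tan\frac{\vartheta_0}2\,\exp\left(-s\int_0^t\Gamma\,\dd t'\right),
\end{equation}
with the integral taken along the nonspinning inspiral. Aligned and anti-aligned spins stay so, while an intermediate tilt changes by $O(s)$ over a radiation reaction time.

\subsection{Tilted circular orbits}

We turn to orbits with $J_r=J_\theta=0$ and arbitrary tilt. Let $\Omega=\Omega_\varphi>0$, with $a<0$ for retrograde motion. These orbits are periodic in the frame rotating with $\xi_\Omega=\partial_t+\Omega\partial_\varphi$. Since $\dd E=\Omega\,\dd J+\Omega_\psi\dd I$, the function $G(\Omega,I)=E-\Omega J$ satisfies
\begin{equation}\label{legendre}
J=-\partial_\Omega G\,,\qquad E=G-\Omega\,\partial_\Omega G\,,\qquad \Omega_\psi=\partial_IG\,.
\end{equation}
The mean Lagrangian per unit mass is $\Omega J+\Omega_\psi I-E$. Thus $G$ is the stationary value of $\Omega_\psi I-\langle\mathcal{L}\rangle/q$ over periodic paths and their periods.

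The mode fields with $j=0$ have $\omega=m\Omega$ and are invariant under $\xi_\Omega$. Only their part even under equatorial reflection couples to the $j=0$ source. By stationarity and (\ref{pair}),
\begin{equation}\label{ZG}
Z_{\ell m}=-q\,\delta G\,,
\end{equation}
where $\delta G$ is the first-order change of $G$ in the metric $g+h$ at fixed $\Omega$, $I$ and mean azimuth. The real and imaginary parts of $h$ are treated separately. One calculation in the metric $g+h$ therefore gives both the energy and the amplitudes.

Let $z=(-\xi_\Omega\cdot\xi_\Omega)^{1/2}$. As a reference worldline we take the equatorial integral curve of $\xi_\Omega$, at a chosen azimuth, on which $\partial_rz=0$. For $h=0$ this is the circular geodesic. In the rest of this subsection the axes $e_1,e_2,e_3$ are its radial, azimuthal and vertical directions, carried along by $\xi_\Omega$. They rotate about $e_3$ relative to gyroscopes at the proper rate $\nu$, the vorticity of $\xi_\Omega/z$. The acceleration $\mathbf{a}$ of the worldline is of order $h$ and points along $e_2$.

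In Fermi coordinates the body has a position $\boldsymbol{\eta}=O(s)$. Expanding (\ref{action}) gives the Lagrangian per unit mass and proper time
\begin{equation}\label{fermi}
\begin{split}
&-1+s_3(\psi'+\nu)+\tfrac12|\boldsymbol{\eta}'+\nu e_3\times\boldsymbol{\eta}|^2-\tfrac12\cE_{ij}\eta^i\eta^j\\
&\qquad+\cB_{ij}\eta^is^j+\tfrac\kappa2\cE_{ij}s^is^j+O(s^3)\,,
\end{split}
\end{equation}
together with two terms linear in $\mathbf{a}$. Here a prime denotes the proper time derivative and $\cB_{ij}s^j$ is the spin-curvature force. The Thomas term and the terms of type $s\eta\eta'$, $s^2\eta$ and $\eta^3$ are $O(s^3)$.

Reflection symmetry and the vacuum equations imply $\cE_{A3}=\cB_{AB}=\cB_{33}=0$ and $\cE_{ii}=0$. We write $\cB=\cB_{13}$. The components $\cE_{12}$, $\cB_{23}$ and $\cE_{22}-\nu^2$ are of order $h$. Leaving these and $\mathbf{a}$ aside for the moment, the stationary path has $s_3=I$, $\psi'=-\nu$ and
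\begin{equation}\label{eta}
\eta^1=\frac{\cB\,I}{\cE_{11}-\nu^2}\,,\qquad \eta^2=0\,,\qquad \eta^3=\frac{\cB\,s_\perp\cos\psi}{\cE_{33}-\nu^2}
\end{equation}
at leading order. Corrections to this path change the stationary value only at $O(s^3)$.

The terms left aside have zero average on this path. The term $-\mathbf{a}\cdot\boldsymbol{\eta}$ vanishes because we fix the mean azimuth by $\langle\eta^2\rangle=0$. All the others, including the coupling of $\mathbf{a}$ to the cross product of spin and velocity, are proportional to $\eta^2$ or to $\sin\psi\cos\psi$.

Finally, $\langle\cE_{ij}s^is^j\rangle=\cE_{33}(I^2-s_\perp^2/2)$. Substituting (\ref{eta}) and converting to coordinate time, we find
\begin{equation}\label{G}
G=z\left(1-\nu I+U_\parallel I^2+U_\perp s_\perp^2\right)+O(s^3)\,,
\end{equation}
where $s_\perp^2=s^2-I^2$ to this order and
\begin{equation}\label{U}
U_\parallel=-\frac\kappa2\cE_{33}-\frac{\cB^2}{2(\cE_{11}-\nu^2)}\,,\qquad
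U_\perp=\frac\kappa4\cE_{33}-\frac{\cB^2}{4(\cE_{33}-\nu^2)}\,.
\end{equation}

For $h=0$ put $r=(1/\Omega-a)^{2/3}$ and $D=1-3/r+2ar^{-3/2}$. The circular geodesic has \citep{marck,dolan}
\begin{equation}
\begin{gathered}
z=(1-a\Omega)\sqrt D\,,\qquad \nu=r^{-3/2}\,,\qquad \lambda\equiv\frac K{r^2}=\frac{(\sqrt r-a)^2}{r^2D}\,,\\
\cE_{11}=-\nu^2(2+3\lambda)\,,\qquad \cE_{33}=\nu^2(1+3\lambda)\,,\qquad \cB=3\nu^2\sqrt{\lambda(1+\lambda)}\,.
\end{gathered}
\end{equation}
Then (\ref{G}) becomes
\begin{equation}\label{Gkerr}
\boxed{\;G=z\left[1-\nu I-\frac{\nu^2s^2}2-\frac{\kappa-1}4\,\nu^2(1+3\lambda)(3I^2-s^2)\right]+O(s^3)\;}
\end{equation}
For a black hole the quadratic term does not depend on the tilt. Through (\ref{legendre}), the first two terms reproduce the energy given by \citet{slg}. For $a=0$, $I=s$ and $v=\Omega^{1/3}$, the coefficient of $s^2$ in $E$ begins with $\kappa v^6/2+5(\kappa-2)v^8/4$, which is the test-body limit of \citet{bohe}.

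For the amplitudes, write $Z_{\ell m}=q(Z_0+IZ_1+I^2Z_\parallel+s_\perp^2Z_\perp)$ and $V^2=\lambda/(1+\lambda)$. The background values give $\cB/(\cE_{33}-\nu^2)=1/V$ and $\cB/(\cE_{11}-\nu^2)=-V$. Equations (\ref{ZG}), (\ref{G}) and (\ref{U}) then yield
\begin{equation}\label{Zs}
\begin{aligned}
Z_0&=-\delta z\,,\qquad Z_1=\delta(z\nu)\,,\\
Z_\parallel&=-U_\parallel\delta z+z\left[\frac\kappa2\delta\cE_{33}-V\delta\cB-\frac{V^2}2(\delta\cE_{11}-2\nu\,\delta\nu)\right],\\
Z_\perp&=-U_\perp\delta z-z\left[\frac\kappa4\delta\cE_{33}-\frac{\delta\cB}{2V}+\frac{\delta\cE_{33}-2\nu\,\delta\nu}{4V^2}\right].
\end{aligned}
\end{equation}
Here $\delta=\delta_h+\delta r\,\partial_r$ at fixed $\Omega$, where $\delta_h$ is the change at fixed position and $\delta r=-\partial_r\delta_hz/\partial_r^2z$. These variations are the redshift, precession and tidal invariants of \citet{dolan}, evaluated for a mode field instead of the regular field.

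The sidebands have $\omega=m\Omega-jz\nu$. On a circular geodesic (\ref{KY}) gives $R=\sqrt K\,e_1/V$, so (\ref{W}) and (\ref{w}) reduce to
\begin{equation}\label{wc}
w_{\ell mj}=\frac z2\left[C_{103}+ij\left(C_{203}+\frac{C_{300}}V\right)\right].
\end{equation}
Equations (\ref{Zs}) and (\ref{wc}) need only a homogeneous Teukolsky solution and its derivatives at one point.

These orbits meet no resonance at this order. By (\ref{fermi}), free radial and vertical oscillations have the proper frequencies $\nu\sqrt{1-3\lambda}$ and $\nu\sqrt{1+3\lambda}$. Stable orbits have $0<3\lambda<1$, so neither frequency is an integer multiple of $\nu$. Moreover, $0<z\nu/\Omega=\sqrt D<1$, so no sideband with $j=\pm1$ is static. Harmonics with $n\neq0$ or $k\neq0$ vanish with the corresponding oscillation amplitude, and (\ref{balance}) gives $\dot J_r=O(J_r)$ and $\dot J_\theta=O(J_\theta)$. Tilted circular orbits therefore remain circular, as in the cases treated by \citet{ko} and \citet{spw}.

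\subsection{Gravitational wave phase}

From here on a prime denotes $\dd/\dd\Omega$. By (\ref{legendre}) and (\ref{G}), $J=J_0+IJ_1+I^2J_\parallel+s_\perp^2J_\perp$ with
\begin{equation}
J_0=-z'\,,\qquad J_1=(z\nu)'\,,\qquad J_\parallel=-(zU_\parallel)'\,,\qquad J_\perp=-(zU_\perp)'\,.
\end{equation}
Equation (\ref{balance}) gives $\dot J=-qf$, where $f=f_0+If_1+I^2f_\parallel+s_\perp^2f_\perp$ and
\begin{equation}
\begin{aligned}
f_0&=\frac1\Omega\sum(Z_0,Z_0)\,,& f_\parallel&=\frac1\Omega\sum\big[(Z_1,Z_1)+2(Z_0,Z_\parallel)\big]\,,\\
f_1&=\frac2\Omega\sum(Z_0,Z_1)\,,& f_\perp&=\frac2\Omega\sum(Z_0,Z_\perp)+\sum_{j=\pm1}\sum_{\ell m}\frac m\omega\,(w_{\ell mj},w_{\ell mj})\,.
\end{aligned}
\end{equation}
The unlabeled sums run over $\ell$ and $m\neq0$. Since $\dot J=\dot\Omega\,\partial_\Omega J+J_1\dot I+O(s^3)$, equation (\ref{N}) leads to
\begin{equation}\label{dt}
q\,\frac{\dd t}{\dd\Omega}=-\frac{\partial_\Omega J}{f+s_\perp^2J_1N}\,.
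\end{equation}

Define $P=-J_0'/f_0$ and $A_X=J_X'/J_0'-f_X/f_0$ for $X=1,\parallel,\perp$. For an inspiral that starts at $\Omega_0$ with tilt $\vartheta_0$, equations (\ref{I}) and (\ref{N}) give
\begin{equation}
I=s\cos\vartheta_0+s^2\sin^2\vartheta_0\,\Delta(\Omega)\,,\qquad \Delta(\Omega)=\frac{b(\Omega_0)}2+\int_{\Omega_0}^\Omega PN\,\dd\Omega\,.
\end{equation}
The phase of the dominant $m=2$, $j=0$ harmonic is $\Phi=2\int\Omega\,\dd t$. Expanding (\ref{dt}) we obtain
\begin{equation}\label{phase}
\boxed{\;\Phi=\frac1q\left[\Phi_0+s\cos\vartheta_0\,\Phi_1+s^2\left(\cos^2\vartheta_0\,\Phi_\parallel+\sin^2\vartheta_0\,\Phi_\perp\right)+O(s^3)\right]\;}
\end{equation}
where, with all integrals running from $\Omega_0$ to $\Omega$,
\begin{equation}
\begin{gathered}
\Phi_0=2\int\Omega P\,\dd\Omega\,,\qquad \Phi_1=2\int\Omega PA_1\,\dd\Omega\,,\qquad
\Phi_\parallel=2\int\Omega P\left(A_\parallel-\frac{f_1}{f_0}A_1\right)\dd\Omega\,,\\
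\Phi_\perp=2\int\Omega P\left(A_\perp-\frac{J_1N}{f_0}+A_1\Delta\right)\dd\Omega\,.
\end{gathered}
\end{equation}
Dropping the factor $2\Omega$ from each integrand gives $t(\Omega)$, and hence $\Phi(t)$.

The term $\Phi_1$ is the correction of \citet{slg}, written as a function of frequency, and $\Phi_\parallel$ is the aligned sector of \citet{rahman}. The term $\Phi_\perp$ is new. For a compact secondary $s\sim q$, so it enters at second post-adiabatic order, together with $\Phi_\parallel$. The higher self-force terms of that order contain at most one power of the spin and cannot depend on $s_\perp$ after averaging over the precession.

\subsection{Weak-field limit}

As a check, we evaluate $\Gamma$ for $a=0$ and $v\ll1$, where the fluxes follow from multipole moments. In this case $r=v^{-2}$, $V^2=v^2/(1-2v^2)$ and $b=v(1-2v^2)$. Let $\cJ=-\dot L\simeq\frac{32}5qv^7$. From $L=v^{-1}(1-3v^2)^{-1/2}$ we get $\dot b=\cJ v^2(1-3v^2)^{3/2}$.

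By (\ref{loop}) the vertical displacement is $s_1/V$. The orbital plane is thus inclined by $\varepsilon=s_\perp/(rV)$, and it precesses at the rate $\Omega-z\nu\simeq\frac32v^2\Omega$. The mass and current quadrupoles per unit mass, with their leading spin terms, are \citep{kidder,bbf}
\begin{equation}\label{moments}
x^{\langle i}x^{j\rangle}+\tfrac83x^{\langle i}(\dot{\mathbf{x}}\times\mathbf{s})^{j\rangle}-\tfrac43\dot x^{\langle i}(\mathbf{x}\times\mathbf{s})^{j\rangle}\,,\qquad
x^{\langle i}\left(\mathbf{x}\times\dot{\mathbf{x}}+\tfrac32\mathbf{s}\right)^{j\rangle}.
\end{equation}
Through order $\cJ v^4$ there are four contributions to $\Gamma$.
\begin{enumerate}
\item A rigid inclination moves a fraction $\frac14\varepsilon^2(\ell\mp m)(\ell\pm m+1)$ of the power of the mode $(\ell,m)$ into the sideband $j=\pm1$. The two fractions differ by $m\varepsilon^2/2$, so $\dot I=\varepsilon^2\cJ/2$. Adding $-\dot b/2$ gives $\frac12\cJ v^2[1-2v^2-(1-3v^2)^{3/2}]\simeq\frac54\cJ v^4$.
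\item Precession lowers the frequency of the dominant sideband to $2\Omega(1-\frac34v^2)$. Its flux divided by $\omega$ scales as $\omega^5$, which adds $-\frac{15}8\cJ v^4$.
\item The part of the mass quadrupole that radiates this sideband is $(r/v)(1-\frac23v^2)(s_1e_1-s_2e_2)^{\langle i}e_3^{j\rangle}$. The factor $1-\frac23v^2$ comes from the spin terms and adds $-\frac23\cJ v^4$.
\item The sideband part of the current quadrupole is $r[(-1+\frac32)e_1^{\langle i}s_\perp^{j\rangle}+s_1e_3^{\langle i}e_3^{j\rangle}]$. The spin term multiplies the rigid amplitudes with $j=+1$ and $j=-1$ by $1-\frac32$ and $1-\frac12$. The current quadrupole carries a fraction $v^2/36$ of the flux, so in item 1 these sidebands had the weights $-2$ and $3$ in units of $\cJ v^4/72$. Their sum changes from $1$ to $\frac14$, which adds $-\frac1{96}\cJ v^4$.
\end{enumerate}
The total is
\begin{equation}
\Gamma\simeq-\frac{125}{96}\cJ v^4=-\frac{25}3\,q\,v^{11}\,,\qquad
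\vartheta-\vartheta_0\simeq\frac{125}{288}\,s\sin\vartheta_0\,(v^3-v_0^3)\,.
\end{equation}
Thus $\Gamma$ does not vanish, and in the weak field the spin drifts toward anti-alignment.

The terms of order $\cJ v^2$ cancel between $qN$ and $\dot b/2$, as the Newtonian conservation of the tilt requires. The part of item 4 that is quadratic in the spin term of (\ref{moments}) is $[-2(\frac32)^2+3(\frac12)^2]\cJ v^4/72=-\frac13qv^{11}$. It agrees with the averaged radiation reaction torque in equation (31) of \citet{morras}.

We can also check $Z_\perp$. The $m=1$ current quadrupole is selected by a perturbation with $\delta\mathcal{L}/q=x^1(\mathbf{x}\times\dot{\mathbf{x}})^3+x^3(\mathbf{x}\times\dot{\mathbf{x}})^1$ in corotating axes. To leading order it has
\begin{equation}
\delta z=-\Omega r^3\,,\quad \delta r=-r^2/\Omega\,,\quad \delta\cE_{33}=5\Omega r\,,\quad \delta\nu=\tfrac32r\,,\quad \delta\cB=\tfrac32\,,
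\end{equation}
and (\ref{Zs}) gives $Z_\perp/Z_0=(-5+3+3)v^2/4$. The moment (\ref{moments}) gives the same result. Its orbital part is multiplied by the Wigner function $d^2_{11}\simeq1-\frac54\varepsilon^2$. Its spin part adds $\frac34\varepsilon^2$ from the vertical displacement and $\frac34\varepsilon^2$ from the axial spin component $I+\frac12vs_\perp^2$.

\section{Conclusions}

We have obtained the following results:
\begin{itemize}
\item On generic nonresonant Kerr orbits the parallel spin evolves according to (\ref{tilt}). The rate is quadratic in the spin and independent of the quadrupole coefficient. It is fixed by the geodesic integrals (\ref{w}) and the closed-form function (\ref{b}).
\item For circular orbits with any tilt, the energy, the angular momentum and the precession frequency follow from (\ref{Gkerr}). The Teukolsky amplitudes needed through second order in the spin are (\ref{Zs}) and (\ref{wc}).
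\item The quasicircular phase, previously known at this order only for an aligned or anti-aligned spin, is given for any tilt by (\ref{phase}), including the drift of the tilt.
\end{itemize}

These results hold at leading order in the self-force and rest on the usual effective-metric description of the secondary. On eccentric or inclined orbits they apply between resonances. We have not evaluated the mode sums numerically, so the sign of $\Gamma$ and the size of $\Phi_\perp$ in the strong field remain to be determined. An existing frequency-domain code can supply both.

\end{document}
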